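# Critical branching processes with a positive recurrent spine are asymptotically single-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study critical non-local branching processes on an arbitrary type space, assuming only that the spine is positive recurrent. We need no spectral gap, no uniformity in the type and no moment condition. We construct a scalar branching mechanism Ψ that determines the scaling limits of the process. If Ψ is regularly varying with index α∈(1,2], the tree conditioned to be large converges to the α-stable tree in the Gromov–Prokhorov sense. We give a necessary and sufficient condition for Kolmogorov's estimate, which is also necessary and sufficient for Yaglom's theorem and for convergence of the height function. As an application, we disprove a conjecture of Foutel-Rodier, Schertzer and Tourniaire on branching diffusions, and prove a corrected version on the half-line.

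## 1. Introduction

### 1.1 Previous results

Horton, Kyprianou, Martín-Chávez, Powell and Rivero [10] set out to show that the classical limit theorems for critical Galton–Watson processes are universal. To our knowledge, the strongest results in this direction are the following.

* **Uniformly mixing types.** Under a Perron–Frobenius estimate that is uniform in the initial type, Kolmogorov's and Yaglom's theorems hold for uniformly bounded second moments [10] and for regularly varying branching mechanisms (Asmussen–Hering [2]; Cardona-Tobón, Kyprianou and Martín-Chávez [4]). Horton and Powell [11] prove convergence to the Brownian continuum random tree under the hypotheses of [10] and a condition on the generator. Foutel-Rodier [8] proves such a convergence assuming moments of all orders.
* **Discrete types.** Stable limits of forests are known for finitely many types (Berzunza [3]). Brownian limits are known for countably many types, under tail conditions on the returns to a fixed type (de Raphélis [5]).
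* **Unbounded domains.** Binary branching can generate stable limits. Foutel-Rodier, Schertzer and Tourniaire [9], extending work of Tourniaire, prove this for a branching Brownian motion that models semipushed fronts. They conjecture a criterion for all branching diffusions with a positive recurrent spine.

We treat all these situations by one method.

### 1.2 Setting

Let $E$ be a standard Borel space. Each individual of type $x$ independently draws a weight $w\in[0,\infty)$ and a finite ordered list $(x_1,\dots,x_N)$ of types of children. Their joint law is arbitrary and depends measurably on $x$. Let $P_x$ be the law of the tree $\mathcal T$ with one ancestor of type $x$, and let $P_\mu=\int\mu(dx)P_x$. Write $|v|$ for the generation of $v$ and $\mathcal T_v$ for its subtree, and put
$$X_n=\sum_{|v|=n}\delta_{x_v},\qquad H=\sup_v|v|,\qquad W=\sum_v w_v,\qquad Mg(x)=E_x\langle g,X_1\rangle .$$

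**Standing assumption.** There are $\varphi:E\to(0,\infty)$ with $M\varphi=\varphi$ and a probability measure $\pi$ such that the spine kernel $Qg=M(\varphi g)/\varphi$ satisfies
$$Q^n(x,\cdot)\to\pi\quad\text{in total variation, for each }x.$$
With $\nu=\varphi^{-1}\pi$ and $\bar w(x)=E_xw$, we require $P_\nu(N\ge2)>0$ and $\nu(\bar w)=1$.

Thus $\nu M=\nu$. The function $\varphi$ may be unbounded and $\nu$ may be infinite. The weights only specify how size is measured: one may take $w=\varphi(x)$, or $w=1/\nu(E)$ when $\nu$ is finite. Put
$$\sigma^2=E_\nu\sum_{i\ne j}\varphi(x_i)\varphi(x_j)\in(0,\infty].$$

A set $C$ with $0<\nu(C)<\infty$ is a *core* if, for some $m\ge1$ and some function $s\ge0$ with $\nu(s)>0$,
$$M^mg\ge s\,\nu(g1_C)\qquad\text{for all }g\ge0. \tag{1}$$
Cores always exist (Lemma 1). A type $x$ is *smooth* if $M^k(x,\cdot)\le K\nu$ for some $k$ and $K$. For irreducible processes with countably many types, every singleton is a core and every type is smooth. For branching elliptic diffusions every type is smooth, by the interior parabolic Harnack inequality.

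Continuous-time processes are covered by observing them at integer times (§7.1).

### 1.3 Results

We write CSBP for continuous-state branching process.

**Theorem 1 (reduction to one type).** There is a convex increasing function $\Psi$, defined near $0$, with $\Psi(z)=o(z)$ and the following properties.

(a) For all $x$ in a set $E_0$ of full $\pi$-measure, $E_x[1-e^{-\lambda W}]\sim\varphi(x)\Psi^{-1}(\lambda)$ as $\lambda\downarrow0$.

(b) $\Psi(z)/z^2\to\sigma^2/2$, whether $\sigma^2$ is finite or not.

(c) Every sequence $\epsilon\to0$ has a subsequence along which $\Psi(\epsilon\,\cdot)/\Psi(\epsilon)$ converges to the branching mechanism of a CSBP.

(d) Let $\epsilon\to0$ and $T\to\infty$ along a sequence. Start from $\lfloor1/\epsilon\rfloor$ ancestors of any type $x$, and let $0\le f\le K\varphi$ with $\nu(f)=1$. The finite-dimensional distributions of $(\epsilon\langle f,X_{\lfloor tT\rfloor}\rangle)_{t>0}$ converge to those of the $\psi$-CSBP started from $\varphi(x)$ if and only if
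$$T\,\Psi(\epsilon z)/\epsilon\to\psi(z)\qquad\text{for all }z\ge0. \tag{2}$$
If (2) holds and $x$ is smooth, the bound $f\le K\varphi$ is not needed.

By (c) and (d), $\Psi$ is unique up to asymptotic equivalence and does not depend on the weights.

For Theorems 2 and 3, **assume that $\Psi$ is regularly varying with index $\alpha\in(1,2]$**. This is automatic if $\sigma^2<\infty$. By (a) and Karamata's Tauberian theorem, it is equivalent to regular variation of $P_x(W>t)$ with index $-1/\alpha$ for one $x\in E_0$. Define $q_n$ by
$$(\alpha-1)\,n\,\Psi(q_n)=q_n .$$
The sequence $q_n$ is regularly varying with index $-1/(\alpha-1)$, and $q_n\sim2/(\sigma^2n)$ if $\sigma^2<\infty$.

Let $\mathbb N$ be the excursion measure of the height process $\mathsf e$ with mechanism $z^\alpha/(\alpha-1)$, and let $\zeta$ be its duration [6]. It codes the $\alpha$-stable tree, which is the Brownian tree when $\alpha=2$.

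**Theorem 2 (universality of the tree).** Let $x\in E_0$. Under $P_x(\,\cdot\mid W>n/q_n)$, the tree $\mathcal T$, with graph distance divided by $n$ and measure $W^{-1}\sum_v w_v\delta_v$, converges in law in the Gromov–Prokhorov topology. The limit is the $\alpha$-stable tree under $\mathbb N(\,\cdot\mid\zeta>1)$, with normalised mass measure.

Now visit the vertices in depth-first order, spending time $w_vq_n/n$ at $v$. Let $\mathsf e_n(t)=|v|/n$ while $v$ is visited, and $\mathsf e_n(t)=0$ after time $\zeta_n=Wq_n/n$. Put
$$\rho_n(C)=P_\nu(\text{some line from the root to generation }n\text{ has no type in }C).$$

**Theorem 3 (sharp criterion).** The following are equivalent. In (iii) and (iv), finiteness of $P_\nu(H\ge n)$ for large $n$ is part of the assertion.

(i) $\rho_n(C)=o(q_n)$ for some core $C$.

(i′) $\rho_n(C)=o(q_n)$ for every $C$ with $\nu(C)>0$.

(ii) (Kolmogorov) $P_\nu(H\ge n)\sim q_n$.

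(iii) (Yaglom) For every $f\ge0$ with $0<\nu(f)<\infty$,
$$E_\nu\big[e^{-q_n\langle f,X_n\rangle}\mid H\ge n\big]\to1-\big(1+\nu(f)^{1-\alpha}\big)^{-1/(\alpha-1)}.$$

(iv) (Invariance principle) Under $P_\nu(\,\cdot\mid H\ge n)$, the pair $(\mathsf e_n,\zeta_n)$ converges in law to $(\mathsf e,\zeta)$ under $\mathbb N(\,\cdot\mid\sup\mathsf e>1)$, in the Skorokhod topology.

When these hold, $P_x(H\ge n)/q_n\to\varphi(x)$ in $L^1(\nu)$ and at every smooth $x$. At every $x$ where this last convergence holds, (iii) and (iv) hold with $P_x$ in place of $P_\nu$.

The criterion can fail. For a finite-variance Bellman–Harris process with integer lifetime $L$, it is the classical condition $n^2P(L>n)\to0$. It always holds in the uniformly mixing class. We therefore recover the Kolmogorov, Yaglom and tree theorems for particle systems in [4, 10, 11] with fewer hypotheses, and obtain stable trees in the setting of [4] (§7.2).

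Conjecture 1.1 of [9] concerns a critical dyadic branching diffusion with a positive recurrent spine. It states that if
$$\nu(\varphi\ge y)\sim cy^{-\alpha},\qquad \alpha\in(1,2), \tag{3}$$
then, with time scaled by $n$ and population by $n^{1/(\alpha-1)}$, the size and the genealogy converge to those of an $\alpha$-stable branching process.

Consider a diffusion on $(0,\infty)$ with generator $\mathcal L=\frac12a\partial^2+b\partial$, killed at $0$, where $a>0$ and $b$ are $C^2$ on $[0,\infty)$. Particles split in two at a bounded continuous rate $r\ge0$. Assume that $\mathcal L\varphi+r\varphi=0$, that $\varphi(0)=0$, and that the spine diffusion is positive recurrent. The standing assumption then holds.

**Theorem 4.** (a) The conjecture is false. For every $\alpha\in(1,2)$ there is such a diffusion that satisfies (3) and whose scaling limit is Feller's diffusion.

(b) Suppose instead that $F(y)=\int_{\{\varphi>y\}}r\,d\nu$ is regularly varying with index $-\alpha\in(-2,-1)$. Then
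$$\Psi(z)\sim c_\alpha F(1/z),\qquad c_\alpha=\alpha\int_0^\infty\omega(u)^2u^{-\alpha-1}du,$$
where $\omega$ is the bounded increasing solution of $u^2\omega''-\alpha u\omega'+\alpha\omega(1-\omega)=0$ with $\omega(u)\sim u$ at $0$. If also $\liminf_{x\to\infty}r(x)>0$, then all conclusions of Theorem 3 hold from every starting point.

In particular, on the half-line the conjecture is true when $r$ has a positive limit at infinity, with the genealogy understood as the whole tree. In any dimension, Theorem 1(d) shows that the conjectured limit for the size holds exactly when $\Psi(z)\sim c'z^\alpha$ for some $c'>0$.

We do not treat superprocesses, immigration or null recurrent spines.

**Method.** The nonlinear evolution is a contraction of $L^1(\nu)$. Laplace transforms of the total progeny give stationary solutions of this evolution with a source term. Comparing any solution with them, in the manner of Kruzhkov [12], forces it to follow a scalar differential equation. We also borrow the minorisation technique for Markov chains [14], and the sampling and discretisation of trees from [1, 6, 7].

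## 2. The nonlinear operator

Write $\|\cdot\|$ for the norm of $L^1=L^1(\nu)$. For $\lambda\ge0$ and $g\ge0$, put
$$U_\lambda g(x)=1-E_x\Big[e^{-\lambda w}\prod_{i\le N}(1-g(x_i))^+\Big],\qquad U=U_0,\qquad A=M-U.$$
By the branching property,
$$U_\lambda^ng(x)=1-E_x\Big[e^{-\lambda\sum_{|v|<n}w_v}\prod_{|v|=n}(1-g(x_v))^+\Big].$$

**Lemma 1.**

(a) $U_\lambda$ and $A$ are monotone, $U$ is subadditive, and $Ug\le U_\lambda g\le Mg+\lambda\bar w$. Also $|U_\lambda f-U_\lambda g|\le M|f-g|$, so $U_\lambda$ is an $L^1$ contraction.

(b) For $f\in L^1_+$, $\|A(\epsilon f)\|=o(\epsilon)$. As $\epsilon,\lambda\to0$, $\|U_\lambda g-Ug-\lambda\bar w\|=o(\lambda)$ uniformly over $0\le g\le\epsilon\varphi$.

(c) There are $\beta_k\to0$ such that $\|M^kg-\nu(g)\varphi\|\le z\beta_k$ whenever $0\le g\le z\varphi$. For every $g\in L^1_+$, $M^kg\to\nu(g)\varphi$ in $L^1$.

(d) Let $g\in L^1_+$. If $Mg\le g$ or $Mg\ge g$, then $g=\nu(g)\varphi$ a.e. If $Ug=g$, then $g=0$ a.e.

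(e) A core exists.

*Proof.* (a) The function $1-e^{-\lambda w}\prod(1-g_i)^+$ is nondecreasing and 1-Lipschitz in each $g_i$. It is at most $\lambda w+\sum g_i$, and is subadditive when $\lambda=0$.

(b) Use dominated convergence. The second estimate is uniform because $\lambda\bar w-(U_\lambda g-Ug)$ is nonnegative and increasing in $g$.

(c) Take $\beta_k=\int\pi(dx)\|Q^k(x,\cdot)-\pi\|_{TV}$. For general $g$, approximate by $g\wedge z\varphi$.

(d) Since $\nu(Mg)=\nu(g)$, either inequality is an equality a.e., and (c) applies. If $Ug=g$, then $g\le Mg$, so $g=\nu(g)\varphi$ and $Ag=0$ a.e. But for $z>0$, $A(z\varphi)(x)>0$ wherever $P_x(N\ge2)>0$.

(e) The chain $Q$ is irreducible, so it has a small set [14, Theorem 5.2.2]. That is, $Q^m(x,\cdot)\ge1_B(x)\eta$ for some $m$, some $B$ with $\pi(B)>0$ and some measure $\eta\neq0$. Integrating against $\pi$ gives $\eta\ll\pi$. Take for $C$ a set of positive measure on which $d\eta/d\pi$ and $\varphi$ are bounded away from zero. ∎

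Given a core, replace $s$ by $s\wedge\varphi$ in (1). Put $c=\nu(s)\in(0,1]$ and define the nonnegative kernel
$$Rg=M^mg-s\,\nu(g1_C).$$

## 3. Construction of Ψ

Fix a core $C$. For $\lambda>0$, put
$$h_\lambda(x)=E_x[1-e^{-\lambda W}],\qquad \Phi(\lambda)=\frac{\nu(h_\lambda1_C)}{\pi(C)},\qquad \chi=\sum_{j\ge0}R^j\sum_{i<m}M^i\bar w .$$
Then $U_\lambda^n0\uparrow h_\lambda$ and $U_\lambda h_\lambda=h_\lambda$. Let $E_0=\{\chi<\infty\}$.

**Lemma 2.** We have $\pi(E_0)=1$ and
$$h_\lambda\le\Phi(\lambda)\varphi+\lambda\chi. \tag{4}$$
As $\lambda\downarrow0$, we have $\Phi(\lambda)\to0$, $\Phi(\lambda)/\lambda\to\infty$, and $h_\lambda/\Phi(\lambda)\to\varphi$ on $E_0$.

*Proof.* If $g\le h_\lambda$, then
$$U_\lambda^mg\le Rg+\pi(C)\Phi(\lambda)s+\lambda\sum_{i<m}M^i\bar w .$$
Since $\varphi=R\varphi+\pi(C)s$, induction from $g=0$ gives (4).

The identity $\nu=\nu R+c\,\nu|_C$ gives $c\,\nu|_C\sum_jR^j\le\nu$. Hence $\nu(\chi1_C)\le m/c$. It follows that $M^m\chi\le\chi+(m/c)\varphi$, and so $M^{jm}\chi\le\chi+j(m/c)\varphi$. Choose $x$ with $\chi(x)<\infty$. Then $Q^{jm}(x,E_0)=1$ for all $j$, and so $\pi(E_0)=1$.

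The function $h_{0+}=P_\cdot(W=\infty)$ is a fixed point of $U$. By (4) it is at most $\Phi(0+)\varphi$ on $E_0$. By Lemma 1(d) it vanishes a.e., so $\Phi(0+)=0$. Monotone convergence and Lemma 1(c) give
$$\pi(C)\Phi(\lambda)/\lambda\to\sum_n\nu(1_CM^n\bar w)=\infty .$$

The function $h_\lambda/\Phi(\lambda)-\varphi$ has $\nu$-integral zero over $C$. By (4), its positive part tends to zero in $L^1(\nu|_C)$, so the function itself does too. Any sequence $\lambda\to0$ therefore has a subsequence along which
$$\ell=\varphi\wedge\liminf h_\lambda/\Phi(\lambda)$$
equals $\varphi$ a.e. on $C$. From $h_\lambda\ge Uh_\lambda$ and Fatou's lemma, $\ell\ge M\ell$ everywhere. Lemma 1(d) gives $\ell=\varphi$ a.e. Then $\ell(x)\ge M^k\ell(x)\to\varphi(x)$ for every $x$. The matching upper bound on $E_0$ is (4). ∎

The function $\Phi$ is strictly concave and increasing. **Define $\Psi=\Phi^{-1}$.** Lemma 2 proves Theorem 1(a).

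The function $h_\lambda$ need not be close to $\Phi(\lambda)\varphi$ in $L^1$. The key point is that truncating it costs only $o(\lambda)$ in its equation.

**Lemma 3.** Let $G_z=h_{\Psi(z)}\wedge2z\varphi$. As $z\to0$,
$$\|G_z-z\varphi\|=o(z),\qquad \|G_z-UG_z-\Psi(z)\bar w\|=o(\Psi(z)).$$

*Proof.* The first estimate follows from Lemma 2 by dominated convergence.

Write $\lambda=\Psi(z)$ and $B=\{h_\lambda>2z\varphi\}$. Lemma 2 gives $\nu(\bar w1_B)\to0$. By Lemma 1(a),
$$U_\lambda G_z\le h_\lambda\wedge(2z\varphi+\lambda\bar w)\le G_z+\lambda\bar w1_B .$$
Next let $g=U_\lambda^n0$. It is integrable and satisfies $U_\lambda g\ge g$. By contraction,
$$\nu\big(U_\lambda(g\wedge2z\varphi)\big)\ge\nu(U_\lambda g)-\nu\big((g-2z\varphi)^+\big)\ge\nu(g\wedge2z\varphi).$$
Letting $n\to\infty$ gives $\nu(U_\lambda G_z)\ge\nu(G_z)$. Therefore
$$\|U_\lambda G_z-G_z\|\le2\|(U_\lambda G_z-G_z)^+\|\le2\lambda\,\nu(\bar w1_B)=o(\lambda).$$
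Lemma 1(b) completes the proof. ∎

Integrating the second estimate gives
$$\Psi(z)\sim\nu(AG_z)=E_\nu\Big[\prod_i(1-G_z(x_i))-1+\sum_iG_z(x_i)\Big]. \tag{5}$$
Divided by $z^2$, the integrand converges a.e. to $\sum_{i<j}\varphi(x_i)\varphi(x_j)$ and lies between zero and four times this sum. Dominated convergence, or Fatou's lemma if $\sigma^2=\infty$, proves Theorem 1(b).

## 4. The scalar equation

Let $y^\lambda_t(z)$ denote the solution of $y'=\lambda-\psi(y)$ with $y(0)=z$.

**Proposition 4.** Let $\epsilon\to0$ and $T\to\infty$, and suppose that (2) holds with a finite function $\psi$. Let $\lambda\ge0$ and $n/T\to t>0$, and let $g_\epsilon\ge0$ satisfy $g_\epsilon/\epsilon\to f$ in $L^1$. Then
$$\epsilon^{-1}U^n_{\lambda\epsilon/T}\,g_\epsilon\to y^\lambda_t(\nu(f))\,\varphi\qquad\text{in }L^1 .$$
When $\lambda=0$, convergence also holds at every smooth $x$, and at every $x$ if $g_\epsilon\le K\epsilon\varphi$.

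*Proof.* Write $V=U_{\lambda\epsilon/T}$. For fixed $k$, Lemma 1 gives $\epsilon^{-1}V^kg_\epsilon\to M^kf$, which is close to $\nu(f)\varphi$ when $k$ is large. By contraction we may thus assume $g_\epsilon=z\epsilon\varphi$. Fix a horizon $t_0>t$, and put
$$g_j=V^j(z\epsilon\varphi),\qquad Y_\epsilon(u)=\nu(g_{\lfloor uT\rfloor})/\epsilon .$$
All estimates below are uniform in $j\le t_0T$. Steps 1 and 2 do not use (2).

*Step 1: the solution stays close to a multiple of $\varphi$.* We have $g_j/\epsilon\le z\varphi+(\lambda/T)\sum_{i<j}M^i\bar w$. With $K_0=z+\lambda t_0$, Lemma 1(c) gives $\|(g_j-K_0\epsilon\varphi)^+\|=o(\epsilon)$. Lemma 1(a,b) then gives $\|g_{j+1}-Mg_j\|=o(\epsilon)$. For fixed $k$ and $j\ge k$, we get $\|g_j-M^kg_{j-k}\|=o(\epsilon)$, and so
$$\|g_j-\nu(g_j)\varphi\|\le K_0\epsilon\beta_k+o(\epsilon).$$
For $j<k$, we have $\|g_j-z\epsilon\varphi\|=o(\epsilon)$. Since $k$ is arbitrary,
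$$\|g_j-\nu(g_j)\varphi\|=o(\epsilon). \tag{6}$$

*Step 2: comparison with stationary solutions.* Fix $b>0$ such that $T\Psi(b\epsilon)/\epsilon\to p<\infty$, and let $G=G_{b\epsilon}$. By Lemmas 3 and 1(b),
$$\|VG-G-(\epsilon/T)(\lambda-p)\bar w\|=o(\epsilon/T).$$
Multiply the identity $g_{j+1}-G=(Vg_j-VG)+(VG-G)$ by the sign of its left side and integrate. By contraction,
$$\|g_{j+1}-G\|\le\|g_j-G\|+\frac\epsilon T(\lambda-p)\,\nu\big(\bar w\,\mathrm{sgn}(g_{j+1}-G)\big)+o(\epsilon/T). \tag{7}$$

Fix $\gamma>0$. If $\nu(g_{j+1})\ge(b+\gamma)\epsilon$, then by (6) and Lemma 3 the sign is $+1$ outside a set of $\pi$-measure $o(1)$. The probability measure $\bar w\nu$ is absolutely continuous with respect to $\pi$, so the integral in (7) is $1+o(1)$. Likewise it is $-1+o(1)$ if $\nu(g_{j+1})\le(b-\gamma)\epsilon$.

Now sum (7), and use $\|g_j-G\|=|\nu(g_j)-b\epsilon|+o(\epsilon)$ at the two endpoints only. Uniformly in $u<u'\le t_0$,
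$$\begin{aligned}Y_\epsilon\ge b+\gamma\text{ on }[u,u']&\ \Longrightarrow\ Y_\epsilon(u')-Y_\epsilon(u)\le(\lambda-p)(u'-u)+o(1),\\ Y_\epsilon\le b-\gamma\text{ on }[u,u']&\ \Longrightarrow\ Y_\epsilon(u')-Y_\epsilon(u)\ge(\lambda-p)(u'-u)-o(1).\end{aligned}\tag{8}$$

*Step 3: the limit.* Under (2), $\psi$ is convex, nondecreasing and continuous, with $\psi(0)=0$. The increments of $Y_\epsilon$ are at most $\lambda(u'-u)+o(1)$. They have a linear lower bound by (8) with $b>K_0$. So every subsequence has a further subsequence converging uniformly to a Lipschitz function $Y$.

At a point of differentiability, (8) gives $Y'\ge\lambda-\psi(b)$ for all $b>Y$, and $Y'\le\lambda-\psi(b)$ for all $0<b<Y$. Also $Y'\le\lambda$. Hence $Y'=\lambda-\psi(Y)$, which proves the $L^1$ statement.

Finally let $\lambda=0$, and write $U^ng_\epsilon=U^kg$ with $k$ fixed, so that $g/\epsilon\to y\varphi$ in $L^1$, where $y=y^0_t(\nu(f))$. At a smooth $x$, use $|U^kg-U^k(y\epsilon\varphi)|(x)\le K\|g-y\epsilon\varphi\|$. If instead $g\le K\epsilon\varphi$, then
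$$0\le(M^k-U^k)g(x)\le(M^k-U^k)(K\epsilon\varphi)(x)=o(\epsilon),$$
$$|M^kg(x)-\nu(g)\varphi(x)|\le K\epsilon\varphi(x)\|Q^k(x,\cdot)-\pi\|_{TV}.$$
Let $\epsilon\to0$ and then $k\to\infty$. ∎

**Proof of Theorem 1(c).** We first show that
$$\limsup_{z\to0}\Psi(2z)/\Psi(z)<\infty. \tag{9}$$
Suppose that $\Psi(2\epsilon)/\Psi(\epsilon)\to\infty$ along a sequence. Put $T=\epsilon/\Psi(2\epsilon)$ and $n=\lfloor T\rfloor$, and let
$$B(z)=z-\nu\big(U^n(1-e^{-z\varphi})\big)=E_\nu\big[e^{-z\langle\varphi,X_n\rangle}-1+z\langle\varphi,X_n\rangle\big].$$
By contraction and Lemma 3, $B(\epsilon)\le n\|G_\epsilon-UG_\epsilon\|+o(\epsilon)=o(\epsilon)$. Since $(e^{-u}-1+u)/u^2$ decreases, $B(3\epsilon)\le9B(\epsilon)=o(\epsilon)$. Thus, for $z=3$ and $\lambda=0$, the nonincreasing function $Y_\epsilon$ tends to $3$ uniformly on $[0,1]$. This contradicts (8) with $b=2$ and $p=1$.

By (9), the convex functions $\Psi(\epsilon\,\cdot)/\Psi(\epsilon)$ are locally bounded. They therefore have subsequential limits $\psi$, which are positive on $(0,\infty)$, again by (9).

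Apply Proposition 4 with $T=\epsilon/\Psi(\epsilon)$. It shows that $z\mapsto y_t^0(z)$ is the limit of the Bernstein functions $\epsilon^{-1}E_\nu[1-e^{-z\epsilon\langle\varphi,X_{\lfloor tT\rfloor}\rangle}]$, and $y_t^0(z)\le z$. So the convex function $(z-y_t^0(z))/t$ has a Bernstein derivative. Letting $t\downarrow0$ shows that $\psi'$ is a Bernstein function. With $\psi(0)=0$, this is the Lévy–Khintchine form of a (sub)critical branching mechanism. ∎

The sequence $U^n(K\epsilon\varphi)$ decreases in $n$, and $y_t^0(K)\to0$ as $t\to\infty$ for each limit $\psi$ in (c). Hence, as $\epsilon\to0$,
$$n\Psi(\epsilon)/\epsilon\to\infty\quad\Longrightarrow\quad U^n(K\epsilon\varphi)=o(\epsilon)\ \text{ in }L^1\text{ and pointwise}. \tag{10}$$

**Proof of Theorem 1(d).** Assume (2), and let $n_i=\lfloor t_iT\rfloor$ with $0<t_1<\dots<t_p$. Then
$$1-E_x\exp\Big(-\epsilon\sum_i\theta_i\langle f,X_{n_i}\rangle\Big)=U^{n_1}\big[1-e^{-\epsilon\theta_1f}(1-g)\big](x),$$
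where $g$ is the same expression for the times $n_i-n_1$, $i\ge2$. Induction and Proposition 4 show that this quantity, divided by $\epsilon$, tends to
$$\varphi(x)\,y^0_{t_1}\big(\theta_1+y^0_{t_2-t_1}(\theta_2+\cdots)\big).$$
This is the Laplace exponent of the CSBP.

Conversely, suppose the process converges to the $\psi$-CSBP. Its limit at time $1$ is not identically zero, so (10) shows that $T\Psi(\epsilon)/\epsilon$ is bounded. By (c), the left side of (2) has subsequential limits. By the direct implication, they all equal $\psi$. ∎

## 5. Kolmogorov's estimate and Yaglom's theorem

In §§5–6 we use Proposition 4 with $\epsilon=q_n$ and $T=n$. Then
$$\psi(z)=\frac{z^\alpha}{\alpha-1},\qquad y^0_t(z)=(t+z^{1-\alpha})^{-1/(\alpha-1)} .$$
Put $u_n=U^n1=P_\cdot(H\ge n)$ and $a_n=\nu(u_n)$. Since $u_n\ge U^n(zq_n\varphi)$ for every $z$,
$$\|(\varphi-u_n/q_n)^+\|\to0. \tag{11}$$
So (ii) is equivalent to $u_n/q_n\to\varphi$ in $L^1$. This implies convergence at smooth types, as in Proposition 4.

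**(ii)⇔(iii).** Proposition 4 gives $E_\nu[1-e^{-q_n\langle f,X_n\rangle}]\sim q_n\,y_1^0(\nu(f))$. Divide by $a_n$.

**(ii)⇒(i′).** We have $\rho_{n+k}(C)\le\nu((1_{C^c}M)^ku_n)$. Hence $\limsup_n\rho_n(C)/q_n\le\pi((1_{C^c}Q)^k1)$. This tends to zero as $k\to\infty$, because the stationary spine is ergodic.

Clearly (i′) implies (i). For (i)⇒(ii) we need the following estimate.

**Lemma 5.** Let $C$ be a core, $g\in L^1_+$ and $n\ge L(l+m)$. Then
$$\|(U^ng-c^{-1}\nu(g)\varphi)^+\|\le(1-c)^L\nu(g)+L\rho_l(C).$$

*Proof.* Select each individual $v$ of generation $l$ with probability $g(x_v)\wedge1$. Then $U^lg$ is the probability that someone is selected. Let $\bar\rho_l(x)$ be the $P_x$-probability that some line to generation $l$ avoids $C$. Splitting the other lines at their last visit to $C$ gives
$$U^lg\le\bar\rho_l+\sum_{k=0}^lM^kg_k,\qquad g_k=1_C(M1_{C^c})^{l-k}g,\qquad\sum_k\nu(g_k)\le\nu(g).$$
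Each $g_k$ is supported in $C$. Therefore $M^mg_k=s\,\nu(g_k)+Rg_k$, with $\nu(Rg_k)=(1-c)\nu(g_k)$. Since $M^ks\le\varphi$,
$$U^{l+m}g\le\nu(g)\varphi+M^m\bar\rho_l+g',\qquad\text{where } g'\ge0\text{ and }\nu(g')\le(1-c)\nu(g).$$
Iterate this $L$ times on the last term. By subadditivity and $U\le M$, the other terms can be propagated by $M$, which fixes $\varphi$ and preserves integrals. The same applies to the remaining $n-L(l+m)$ steps. ∎

**(i)⇒(ii).** First, $a_n\le\rho_n(C)+(n+1)\nu(C)<\infty$ for large $n$. The decreasing limit of $u_n$ is then an integrable fixed point of $U$, so $a_n\to0$.

Apply Lemma 5 with $g=u_n$ and $l=\lfloor n/L\rfloor-m$. By regular variation, $\rho_l(C)=o(q_n)$. By (11), $q_n=O(a_n)$. Since $L$ is arbitrary,
$$\|(u_{2n}-c^{-1}a_n\varphi)^+\|=o(a_n). \tag{12}$$

We claim that $b_n=a_n/q_n$ is bounded. If $b_n\to\infty$ along a sequence, then $n\Psi(a_n)/a_n\to\infty$ along it, because $\Psi(z)/z$ is increasing and regularly varying with positive index. By (12) and (10), $a_{3n}=o(a_n)$ along that sequence. Hence there are $B$ and $n_0$ such that $b_{3n}\le b_n$ whenever $n\ge n_0$ and $b_n\ge B$. By monotonicity of $a_n$, we also have $b_{n'}\le Kb_n$ for $n_0\le n\le n'\le3n$. These two facts prove the claim.

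Now use (12) at $n'=\lfloor\delta n\rfloor$, where $0<\delta<1/2$. For some constant $K_\delta$,
$$a_n\le\nu\big(U^{n-2n'}(K_\delta q_n\varphi)\big)+o(q_n)\le\big((1-2\delta)^{-1/(\alpha-1)}+o(1)\big)q_n .$$
Let $\delta\to0$ and combine with (11). ∎

## 6. Convergence of the trees

We use the following standard facts from [6, Chapter 1] and [7, §§3–4]. Here $\ell^\delta$ is the total local time of $\mathsf e$ at level $\delta$.

* **(L1)** The function $\mathsf e$ is continuous, $\mathbb N(\sup\mathsf e>t)=t^{-1/(\alpha-1)}$, and $\mathbb N[1-e^{-\lambda\zeta}]=\psi^{-1}(\lambda)$.
* **(L2)** By the Ray–Knight theorem and the occupation formula,
$$\mathbb N\Big[1-\exp\Big(-z\ell^\delta-\lambda\int_0^\zeta1_{\{\mathsf e(t)<\delta\}}dt\Big)\Big]=y_\delta^\lambda(z).$$
* **(L3)** Given the part of $\mathsf e$ below $\delta$, its excursions above $\delta$, indexed by local time, form a Poisson process on $[0,\ell^\delta]$ with characteristic measure $\mathbb N$.
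* **(L4)** The mass measure of the coded tree is diffuse and carried by the leaves.

### 6.1 Sampled subtrees

Call a nonzero measure $\mu\le K\nu$ *admissible* if $\mu(\chi)<\infty$ or if (ii) holds. For such a measure, put $\mathbb N_n=P_\mu/(q_n\mu(\varphi))$.

Let $\Pi$ be an independent Poisson process of rate $\lambda$ on $[0,\infty)$, and let $t_1<\dots<t_J$ be its points before $\zeta_n$. Put a mark on the vertex $v_i$ visited at time $t_i$. Each vertex $v$ thus receives a Poisson number of marks with mean $\lambda w_vq_n/n$. Define the matrix
$$\Gamma_n=\big(|v_i\wedge v_j|/n\big)_{i,j\le J},$$
where $\wedge$ denotes the last common ancestor. Mark $\mathsf e$ in the same way, and let $\Gamma(i,j)$ be its minimum between $t_i$ and $t_j$.

**Proposition 6.** For admissible $\mu$ and every $\lambda>0$, the measures $\mathbb N_n(\Gamma_n\in\cdot\,,J\ge1)$ converge weakly to $\mathbb N(\Gamma\in\cdot\,,J\ge1)$.

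*Proof. Step 1: skeletons.* Fix $\delta>0$ and let $k=\lfloor\delta n\rfloor$. Define $S_0=\emptyset$. Let $S_{d+1}$ consist of the number $j$ of marks in generations below $k$, together with the ordered list of those $S_d(\mathcal T_v)$, $|v|=k$, that differ from $\emptyset$. Write $l$ for the length of this list. If $j=l=0$, set $S_{d+1}=\emptyset$.

Thus $S_d$ is a finite plane tree with integer labels, recording the marks below generation $dk$. Define $S_d$ for $\mathsf e$ in the same way, using the excursions above $\delta$. We claim that
$$\sum_{S\neq\emptyset}\big\|q_n^{-1}P_\cdot(S_d=S)-\mathbb N(S_d=S)\varphi\big\|\to0. \tag{13}$$

This is trivial for $d=0$. Assume it for $d$, and put $\kappa=\mathbb N(S_d\ne\emptyset)<\infty$. An individual of type $x$ in generation $k$ contributes a list of length zero or one. Replace it by a list of Poisson length with mean $p(x)=\kappa q_n\varphi(x)$, whose entries are independent with law $\mathbb N(S_d\in\cdot\mid S_d\neq\emptyset)$. The total variation cost is at most
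$$\eta_n(x)=\sum_{S\ne\emptyset}\big|P_x(S_d=S)-q_n\varphi(x)\mathbb N(S_d=S)\big|+2p(x)(1-e^{-p(x)}).$$
By the induction hypothesis and dominated convergence, $\nu(\eta_n)=o(q_n)$. Replacing all these lists costs at most $M^k\eta_n$, which has the same integral.

After the replacement, the entries are independent with the above law, given $(j,l)$. By (L3), the same is true under $\mathbb N$. It remains to compare the laws of $(j,l)$. For $a,b\in[0,1]$, Proposition 4 and (L2) give, in $L^1$,
$$q_n^{-1}E_\cdot[1-a^jb^l]=q_n^{-1}U^k_{(1-a)\lambda q_n/n}\big(1-e^{-(1-b)p}\big)\to y_\delta^{(1-a)\lambda}((1-b)\kappa)\,\varphi=\mathbb N[1-a^jb^l]\,\varphi .$$
Any subsequence has a further one along which this holds a.e. for all rational $a,b$. The coefficients of these generating functions then converge a.e. The case $a=b=0$ gives convergence of the total mass of $\{(j,l)\ne(0,0)\}$, integrated against $\nu$. Scheffé's lemma now proves (13) for $d+1$.

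*Step 2: high marks are rare.* We claim that
$$\lim_{t\to\infty}\limsup_n\,\mathbb N_n(\text{some mark has generation}\ge tn)=0. \tag{14}$$
This is immediate if (ii) holds. If $\mu(\chi)<\infty$, then Lemma 2 and dominated convergence give $\mathbb N_n[1-e^{-\theta\zeta_n}]\to\psi^{-1}(\theta)$ for every $\theta>0$. In particular,
$$\limsup_n\mathbb N_n(\zeta_n>L)\le2\psi^{-1}(1/L). \tag{15}$$
Given the tree, the marks below and above generation $tn$ are independent. So the measure in (14) is at most
$$\mathbb N_n(\zeta_n>L)+e^{\lambda L}\,\mathbb N_n(J\ge1,\text{ no mark below generation }tn).$$
The last measure converges to $\psi^{-1}(\lambda)-y_t^\lambda(0)$, which vanishes as $t\to\infty$. Letting $L\to\infty$ proves (14).

*Step 3: conclusion.* Call a skeleton *simple* if every node with a positive label is a leaf with label $1$. Suppose that $S_d$ is simple and records all the marks. Then each entry of $\Gamma_n$ is within $\delta+o(1)$ of $\delta$ times the depth of the last common node of the corresponding leaves. The same rule approximates $\Gamma$.

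By (L4), the marks of $\mathsf e$ are distinct leaves of the stable tree. Hence, for small $\delta$ and large $d\delta$, its skeleton is simple and records all the marks, outside a set of arbitrarily small $\mathbb N$-measure. By (13) and (14), the same holds under $\mathbb N_n$ for large $n$. The result follows from (13) on letting $\delta\to0$. ∎

### 6.2 Theorem 2 for averaged initial types

Let $\mu\le K\nu$ be nonzero with $\mu(\chi)<\infty$. Let $F\ge0$ be a bounded continuous function of a $j\times j$ matrix, invariant under relabelling. Let $\bar F$ be its average over $j$ independent samples from the normalised mass measure. Then
$$\mathbb N_n[F(\Gamma_n);J=j]=\frac{\lambda^j}{j!}\,\mathbb N_n\big[\zeta_n^je^{-\lambda\zeta_n}\bar F\big],$$
and likewise under $\mathbb N$. Proposition 6 holds for all $\lambda>0$. By the continuity theorem for Laplace transforms, the measures $\mathbb N_n[\zeta_n^j\bar F;\zeta_n\in\cdot\,]$ converge vaguely. The law of $\zeta$ has no atoms, so (15) gives
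$$\mathbb N_n[\bar F;\zeta_n>1]\to\mathbb N[\bar F;\zeta>1].$$
The functionals $\bar F$ determine convergence in law in the Gromov–Prokhorov topology [13]. This proves Theorem 2 under $P_\mu$.

### 6.3 The height function

**(ii)⇒(iv).** We prove this under $P_\mu$ for every nonzero $\mu\le K\nu$.

On $\{J\ge1\}$, let $nD_n$ be the largest distance from a vertex to the subtree spanned by the root and the marks. Let $k=\lfloor\delta n\rfloor$. If $D_n>2\delta$ and $H<dk$, then some vertex in one of the generations $0,k,\dots,(d-1)k$ has an unmarked subtree of height at least $k$. Since $\nu M=\nu$,
$$P_\nu(J\ge1,\,D_n>2\delta)\le a_{dk}+d\,P_\nu(H\ge k,\,J=0).$$
Two applications of Proposition 4 give
$$q_n^{-1}P_\nu(\text{some mark has generation in }[k,2k))\to y^0_\delta\big(y_\delta^\lambda(0)\big). \tag{16}$$
As $\lambda\to\infty$, the right side tends to $\delta^{-1/(\alpha-1)}=\lim a_k/q_n$. Hence $\limsup_nq_n^{-1}P_\nu(H\ge k,J=0)\to0$ as $\lambda\to\infty$. Since $d$ is arbitrary,
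$$\lim_{\lambda\to\infty}\limsup_n\mathbb N_n(J\ge1,\,D_n>2\delta)=0. \tag{17}$$

Set the entries of $\Gamma_n$ with an index $0$ or $J+1$ equal to zero, and put $t_0=0$ and $t_{J+1}=\infty$. The descendants of any vertex are visited during an interval. So, for $t\in[t_j,t_{j+1})$,
$$\Gamma_n(j,j+1)\le\mathsf e_n(t)\le\max\{\Gamma_n(j,j),\Gamma_n(j+1,j+1)\}+D_n .$$
For the upper bound, note that an ancestor of the current vertex that has a marked descendant is an ancestor of $v_j$ or of $v_{j+1}$.

Let $O_n$ be the maximum over $j$ of $\max\{\Gamma_n(j,j),\Gamma_n(j+1,j+1)\}-\Gamma_n(j,j+1)$. Let $\hat{\mathsf e}_n$ equal $\Gamma_n(j,j)$ on $[j/\lambda,(j+1)/\lambda)$ for $j\le J$, and zero afterwards. Then
$$\sup_t\big|\mathsf e_n(t)-\hat{\mathsf e}_n(\Pi[0,t]/\lambda)\big|\le O_n+D_n. \tag{18}$$

For fixed $\lambda$, Proposition 6 gives weak convergence of $(\hat{\mathsf e}_n,O_n,J/\lambda)$ on the event that some mark has generation at least $n$. This event is contained in $\{H\ge n\}$. Its limiting measure tends to $1=\lim\mathbb N_n(H\ge n)$ as $\lambda\to\infty$. By continuity of $\mathsf e$, the limiting triple tends to $(\mathsf e,0,\zeta)$ as $\lambda\to\infty$.

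Choose $\lambda=\lambda_n\to\infty$ slowly enough. Using (17), under $P_\mu(\,\cdot\mid H\ge n)$ we get
$$(\hat{\mathsf e}_n,\,O_n,\,D_n,\,J/\lambda_n)\Rightarrow(\mathsf e,0,0,\zeta).$$
Also $\Pi[0,t]/\lambda_n\to t$ locally uniformly in probability. With (18), this proves (iv).

**(iv)⇒(ii).** Let $F(e)=1-\exp(-\mathrm{Leb}\{t:1\le e(t)<2\})$. Then $F(\mathsf e_n)=0$ on $\{H<n\}$. The limit $\mathsf e$ spends no time at levels $1$ and $2$, so (iv) gives $E_\nu F(\mathsf e_n)\sim a_n\mathbb N[F]$. On the other hand, (16) does not use (ii). Taking $\delta=\lambda=1$ there, and using (L2) and (L3), gives $E_\nu F(\mathsf e_n)\sim q_n\mathbb N[F]$. Since $\mathbb N[F]>0$, (ii) follows.

### 6.4 A fixed ancestor

We finish Theorems 2 and 3 together.

* For Theorem 2, let $x\in E_0$ and $B_n=\{W>n/q_n\}$, and let *size* mean total weight.
* For Theorem 3, suppose $u_n(x)\sim q_n\varphi(x)$. Let $B_n=\{H\ge n\}$, and let *size* mean total weight plus height.

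In both cases the size is $P_x$-a.s. finite. There is a constant $\kappa>0$ such that $P_x(B_n)\sim\kappa q_n\varphi(x)$, and $P_\mu(B_n)\sim\kappa q_n\mu(\varphi)$ whenever $\mu\le K\nu$ and $\mu(\chi)<\infty$. In the first case this follows from Lemma 2 and the Tauberian theorem.

Define
$$\mu_{k,L}(g)=E_x\sum_{|v|=k}g(x_v)\,1\{\mathcal T\setminus\mathcal T_v\text{ has size}\le L\}.$$
As $L\to\infty$, this measure increases to $M^k(x,\cdot)$. The part of $Q^k(x,\cdot)$ that is singular to $\pi$ has vanishing mass as $k\to\infty$. So, given $\gamma>0$, we can choose $k$, $L$, $K$ and a measure $\mu\le\mu_{k,L}$ with
$$\mu\le K\nu,\qquad\mu(\chi)<\infty,\qquad\mu(\varphi)\ge(1-\gamma)\varphi(x).$$

For large $n$, at most one vertex $v$ of generation $k$ has both $\mathcal T_v\in B_n$ and a complement of size at most $L$. If there is one, then $\mathcal T\in B_n$. By the branching property, the distribution of $\mathcal T_v$ on this event is $P_{\mu_{k,L}}(\,\cdot\cap B_n)$, which dominates $P_\mu(\,\cdot\cap B_n)$.

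Thus, with probability at least $1-2\gamma$, a tree with law $P_x(\,\cdot\mid B_n)$ can be coupled to be a tree with law $P_\mu(\,\cdot\mid B_n)$, grafted at generation $k$ on a piece of size at most $L$. Such a graft does not change the limits in §6.2 and §6.3.

For (iii), generation $n$ of $\mathcal T$ is generation $n-k$ of the grafted tree. By Proposition 4 and $P_\mu(n-k\le H<n)=o(q_n)$, it has the stated limit. Letting $\gamma\to0$ completes the proofs of Theorems 2 and 3. ∎

## 7. Applications

### 7.1 Continuous time

For a continuous-time branching Markov process, take generation $n$ to be the particles alive at time $n$, and put $w=\int_0^1\langle f,X_t\rangle dt$ with $\nu(f)=1$. A constant $f$ measures length. In the notation of [10], the many-to-two formula gives $\sigma^2=\nu(\mathbb V[\varphi])$.

Section 6 uses only that each vertex is visited for a total time proportional to its weight, and that subtrees are visited during intervals, in planar order. It therefore applies to the continuous-time depth-first exploration, whose height differs from the generation by at most $1$. Non-integer times in Theorem 1(d) and in (iii) are handled by taking $k$ real in the first paragraph of the proof of Proposition 4.

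### 7.2 Checking the hypotheses

A first moment bound gives
$$\rho_n(C)\le\pi\big((1_{C^c}Q)^n\varphi^{-1}\big). \tag{19}$$

**Spectral gap.** Suppose that $\|Q-\pi\|_{L^2(\pi)}<1$ and $1/\varphi\in L^2(\pi)$. Then $\|1_{C^c}Q\|_{L^2(\pi)}<1$. Indeed, a unit vector whose norm is nearly preserved by $Q$ is nearly constant, and so loses norm when it is cut off on $C$. Thus (19) decays exponentially and (i) holds. This covers, for example, critical branching Brownian motion in any domain of finite volume, with no boundary regularity.

**Uniform mixing.** Suppose that $\varphi$ is bounded, $\nu$ is finite, and
$$\Delta_k=\sup_{x,\ 0\le g\le1}\big|M^kg(x)/\varphi(x)-\nu(g)\big|\to0,$$
at any rate. Then $Q$ is uniformly ergodic and $Q^k\varphi^{-1}$ is bounded for large $k$. So (19) decays exponentially and (i) holds.

The quantities $s_n=\sup_xu_n(x)/\varphi(x)$ are finite for large $n$ and satisfy $s_{n+k}\le a_n+\Delta_k\|\varphi\|_\infty s_n$. Since $k$ is arbitrary, $\limsup s_n/q_n\le1$. The pointwise part of Proposition 4 gives $\liminf u_n(x)/q_n\ge\varphi(x)$. Therefore Theorem 3 holds from every $x$.

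So, for the Kolmogorov, Yaglom and tree theorems for particle systems in [10, 11], it is enough that $\Delta_k\to0$ and $0<\sigma^2<\infty$. The exponential rate, the uniform second moment, hypotheses (H3) and (H4) of [10], and the generator condition of [11] can all be dropped.

**A formula for Ψ.** In this class, suppose also that $A(z\varphi)\le o(z)\varphi$ uniformly. We claim that
$$\Psi(z)\sim\nu(A(z\varphi)).$$
Take $w=\varphi(x)$. For large $j$, uniform ergodicity gives
$$R^{j+1}\varphi\le M^{jm}(\varphi-\pi(C)s)\le(1-c\pi(C)/2)\varphi .$$
Hence $\chi\le K\varphi$, and (4) gives $G_z=h_{\Psi(z)}\le(1+o(1))z\varphi$ uniformly. Iterating $G_z\ge MG_z-A(2z\varphi)$ gives $G_z\ge M^kG_z-o(z)\varphi$ for each $k$. So $G_z/(z\varphi)\to1$ uniformly. Convexity and (9) give $\Psi((1+\gamma)z)\le(1+K\gamma)\Psi(z)$ for $0\le\gamma\le1$ and small $z$. The claim now follows from (5) and monotonicity of $A$.

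In continuous time, let $\mathtt A$ be the infinitesimal counterpart of $A$ used in [4, 10], so that $U^tg=M^tg-\int_0^tM^u\mathtt A[U^{t-u}g]\,du$. Hypothesis (H5) of [4] implies $\mathtt A[z\varphi]\le o(z)\varphi$ uniformly. Then $U^t(z\varphi)/(z\varphi)\to1$ uniformly for $t\le1$, and $\nu(A(z\varphi))=\int_0^1\nu(\mathtt A[U^t(z\varphi)])\,dt$. The same comparison gives $\Psi(z)\sim\nu(\mathtt A[z\varphi])$. Thus the genealogical trees of the particle systems in [4] converge to stable trees.

### 7.3 Proof of Theorem 4

**(a)** Let $\theta=1+\alpha/2$, and take
$$a=1,\qquad b(x)=-\frac{\theta x}{1+x^2},\qquad r(x)=\frac{\theta}{1+x^2},\qquad\varphi(x)=x .$$
Then $\mathcal L\varphi+r\varphi=0$. The spine has scale density $x^{-2}(1+x^2)^\theta$, which is integrable at neither end. Its speed density is proportional to $x^2(1+x^2)^{-\theta}$, which is integrable because $\theta>3/2$. So the spine is positive recurrent, and $\nu(dx)$ is proportional to $x(1+x^2)^{-\theta}dx$. This gives (3), since $2\theta-2=\alpha$.

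However, $\sigma^2=2\nu(r\varphi^2)\le2\theta\,\nu(E)<\infty$. By Theorem 1, scaling time and population by $n$ gives Feller's diffusion. Under the conjectured scaling, (2) holds with $\psi=0$, so the limiting population size is constant.

**(b)** Write $\mathcal L=\frac a{2p}\partial\,p\,\partial$, with $p>0$ normalised so that $\nu(dx)=(2p\varphi/a)\,dx$. Then $d(p\varphi')=-r\,d\nu$. Since $\varphi$ is unbounded, the nonincreasing function $p\varphi'$ is positive. Its limit is zero, because otherwise the spine's scale density $1/(p\varphi^2)$ would be integrable at infinity. Therefore $p\varphi'=F\circ\varphi$. From now on we use $y=\varphi(x)$ as the coordinate.

Choose the weights of §7.1 with $f$ continuous and compactly supported. Let $h=h_\lambda$ with $\lambda=\Psi(z)$. It solves the usual equation
$$\mathcal Lh+rh(1-h)+\lambda f(1-h)=0,\qquad h(0)=0 .$$
In the coordinate $y$, this reads $y\,d(Fh')=h(1-h)\,dF-\lambda f(1-h)\,d\nu$. Hence
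$$d\big[F\,(h-yh')\big]=h^2\,dF+\lambda f(1-h)\,d\nu .$$
The bracket vanishes at $0$ and has a limit at infinity. That limit is zero because $h$ is bounded. In particular $Fh'$ decreases to zero, so $h$ is nondecreasing. Integrating, and using Lemma 2, we obtain for $y$ beyond the support of $f$
$$\Psi(z)\sim\int_0^\infty h^2\,|dF|,\qquad -\Big(\frac hy\Big)'=\frac1{y^2F(y)}\int_y^\infty h^2\,|dF| . \tag{20}$$

Fix $\alpha'\in(1,\alpha)$. Choose $y_0$ beyond the support of $f$ such that $h(y_0)\sim zy_0$ and Potter's bound $F(ty)\le2t^{-\alpha'}F(y)$ holds for $y\ge y_0$ and $t\ge1$. By (20), $h/y$ decreases on $[y_0,\infty)$. So, for small $z$, $h(y)\le1\wedge2zy$ there.

Put $\omega_z(u)=h(u/z)$. Then (20) gives
$$\frac{\omega_z(u)}u=1+o(1)-\int_{zy_0}^u\frac{1}{s^2F(s/z)}\int_{s/z}^\infty h^2\,|dF|\;ds .$$
By Potter's bound, the integrand in $s$ is at most $Ks^{\alpha'-2}$, which is integrable at $0$. So the functions $\omega_z$ are locally equicontinuous, and each limit point satisfies
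$$\frac{\omega(u)}u=1-\int_0^us^{\alpha-2}\int_s^\infty\omega(t)^2\,\alpha t^{-\alpha-1}\,dt\,ds .$$
Differentiating gives the equation in the theorem, with $\omega(u)\sim u$ at $0$. In the variable $\log u$, it is the KPP travelling wave equation
$$\ddot\omega-(1+\alpha)\dot\omega+\alpha\omega(1-\omega)=0 .$$
A nonconstant nondecreasing solution with values in $[0,1]$ lies on the stable manifold of the saddle point $(1,0)$, so it is unique up to translation. The behaviour at $0$ fixes the translation. Hence $\omega_z\to\omega$ locally uniformly.

Since $\alpha<2$, Karamata's theorem gives
$$\limsup_{z\to0}\frac1{F(1/z)}\int_0^{\delta/z}h^2\,|dF|\le K\delta^{2-\alpha}.$$
The first part of (20) therefore yields $\Psi(z)\sim c_\alpha F(1/z)$.

Finally, suppose that $\liminf_{x\to\infty}r(x)>0$. The spine has scale measure $dy/(y^2F(y))$. By Muckenhoupt's criterion [15], it has a spectral gap if
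$$\sup_{y>1}\ \pi(\varphi>y)\int_1^y\frac{dt}{t^2F(t)}<\infty\qquad\text{and}\qquad\sup_{y<1}\ \pi(\varphi<y)\int_y^1\frac{dt}{t^2F(t)}<\infty .$$
For large $y$, $\pi(\varphi>y)\le K\int_y^\infty t\,|dF(t)|=O(yF(y))$, and the first integral is $O(1/(yF(y)))$. For small $y$, the two factors in the second product are $O(y^3)$ and $O(1/y)$. So there is a spectral gap.

Moreover $1/\varphi\in L^2(\pi)$, because $\pi$ has density $O(\varphi^2)$ near $0$. By §7.2, condition (i) holds. Every type is smooth, so Theorem 3 applies from every starting point. ∎
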